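\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\len}{\operatorname{length}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Symbol length and extensions of degree prime to $p$]
{Symbol length and field extensions of degree prime to $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\maketitle

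Summary: By a theorem of Rost, a mod $2$ Galois cohomology class which
becomes a symbol over an extension of odd degree is a symbol. We prove
that this descent property fails for sums of symbols in every degree
$n\geq 3$. A class which is a sum of three symbols over a cubic extension
may need $2n-1$ symbols over the ground field. Similar results hold at
odd primes and for Pfister numbers of quadratic forms. They follow from
lower bounds for the length of the norm of a symbol, which we obtain in two
ways. Differential forms give a bound which is exact for quadratic and
cubic extensions. A Borsuk--Ulam theorem gives a weaker bound valid in
every characteristic.

\section{Introduction}

Let $F$ be a field, $p$ a prime and $K_n(F)$ the $n$-th Milnor $K$-group
of $F$. The \emph{length} of a class $\alpha\in K_n(F)/p$ is the least
number of symbols $\{a_1,\dots,a_n\}$ with sum $\alpha$. If $F$ contains a
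primitive $p$-th root of unity, the norm residue isomorphism \cite{Vo}
identifies it with the symbol length in $H^n(F,\Z/p)$.

For any field extension $L/F$ we have
\begin{equation}\label{drop}
\len(\alpha_L)\leq\len(\alpha).
\end{equation}
Suppose that $L/F$ is finite of degree prime to $p$. Then $\alpha_L=0$
implies $\alpha=0$. The \emph{descent problem} for symbol length asks
whether (\ref{drop}) is an equality for such extensions.

\begin{example}\label{rost}
Let $p=2$. Rost proved that if $\alpha_L$ is a symbol and $[L:F]$ is odd,
then $\alpha$ is a symbol \cite{Ro}.
\end{example}

\begin{example}\label{albert}
Let $n=2$ and let $F$ contain a primitive $p$-th root of unity. A division
algebra of degree $p$ becomes a symbol algebra over some extension of degree
prime to $p$. Equality in (\ref{drop}) for its class and this extension
means that the algebra is cyclic. So the descent problem contains Albert's
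cyclicity problem over $F$. The latter has a positive answer for $p=2$,
for $p=3$ (Wedderburn) and for $p=5$ \cite{BV}.
\end{example}

We know of no earlier example in which the length drops under an extension
of degree prime to $p$. Our examples are norms of symbols. Rosset and Tate
\cite{RT} showed that in $K_2$ the norm of a symbol from an extension of
degree $d$ is a sum of at most $d$ symbols. We shall see that in $K_n$ one
may need $(n-1)(d-1)+1$ of them.

Fix a field $k$ and integers $n,d\geq2$. Let
\[
L=k(x_{ia}\ ;\ i\in\Z/d,\ 1\leq a\leq n)
\]
be a rational function field in $dn$ variables. Let $\sigma$ be the
$k$-automorphism given by $\sigma(x_{ia})=x_{i+1,a}$ and let $F$ be its
fixed field. The extension $L/F$ is cyclic of degree $d$. Set
\[
\alpha=N_{L/F}\{x_{11},\dots,x_{1n}\}\in K_n(F)/p .
\]
Over $L$ this class is a sum of $d$ symbols:
\begin{equation}\label{split}
\alpha_L=\sum_{i\in\Z/d}\{x_{i1},\dots,x_{in}\}.
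\end{equation}

\begin{theorem}\label{main}
(i) If $k$ has characteristic $0$ or $p$, then
\[
\len(\alpha)\geq (n-1)(d-1)+1,
\]
with equality for $d=2$ and $d=3$.

(ii) For an arbitrary field $k$, we have $\len(\alpha)>n/2$.
\end{theorem}

No relation between $d$ and $p$ is assumed. The two lower bounds are
proved independently of each other. Both come from turning a sum of
symbols into a sum of decomposable multivectors (Section 3). For (i) these
are differential forms in characteristic $p$, and we study the linear
relations between them (Section 4). For (ii) they are attached to the
vertices of a Newton polytope, and the argument is topological (Section 5).

\begin{corollary}\label{descent}
The descent problem has a negative answer for every prime $p$ and every
$n\geq3$. More precisely, over suitable rational function fields $F$ over
$\C$ there exist:

(a) a class in $H^n(F,\Z/2)$ of length $2n-1$ which is a sum of three
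symbols over a cyclic cubic extension;

(b) for $p$ odd, a class in $H^n(F,\Z/p)$ of length $n$ which is a sum of
two symbols over a quadratic extension;

(c) for every $d\geq 2$ prime to $p$, a class in $H^3(F,\Z/p)$ of length at
least $2d-1$ which is a sum of $d$ symbols over a cyclic extension of
degree $d$.
\end{corollary}

\begin{proof}
Take $k=\C$ and combine (\ref{split}) with Theorem \ref{main} (i). After a
linear change of variables $\sigma$ is diagonal. The field $F$ is then
generated by a basis of the lattice of invariant monomials, so it is purely
transcendental over $\C$.
\end{proof}

Thus the drop in length is unbounded already in degree $3$. By (a) and
(b), the length of $\alpha$ has no bound, independent of $n$, in terms of
$\len(\alpha_L)$ and $[L:F]$.

In characteristic not $2$, write $\pf{a_1,\dots,a_n}$ for the Pfister form
$\bigotimes_i\langle1,-a_i\rangle$. The \emph{Pfister number} $\Pf_n(q)$ of
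a form $q\in I^n(F)$ is the least $m$ such that $q$ is Witt equivalent to a
sum of $m$ forms similar to $n$-fold Pfister forms (cf. \cite{BRV},
\cite{Kr}).

\begin{theorem}\label{pfister}
Let $d=3$ and let $k$ have characteristic not $2$. There is a form
$q\in I^n(F)$ of dimension $3\cdot2^n$ with $\Pf_n(q_L)\leq 3$ and
$\Pf_n(q)>n/2$. If $k$ has characteristic $0$, this form satisfies
$\Pf_n(q)=2n-1$.
\end{theorem}

Another example shows that $\Pf_2$ can also drop under a cubic extension
(Proposition \ref{twofold}). The closest earlier results known to us are
those of Hoffmann and Tignol \cite{HT} and of Izhboldin and Karpenko
\cite{IK}. They found $14$-dimensional forms in $I^3$, coming by transfer
from a quadratic extension, whose Pfister number exceeds $2$. There the
degree of the extension is equal to $p$.

\begin{remark}
For symbol length, we do not settle the descent problem in degree $n=2$.
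For $n\geq3$, the property of being a sum of $m$ symbols fails to descend
for every $m\geq3$, and also for $m=2$ if $p$ is odd (Remark \ref{allm}).
Our methods say nothing about one symbol for $p$ odd, or about two symbols
for $p=2$.
\end{remark}

If $V$ is a vector space, an element $\eta$ of $\Lambda^nV$ is
\emph{decomposable} if $\eta=v_1\wedge\dots\wedge v_n$ with $v_a\in V$. If
moreover $\eta\neq0$, the span of the $v_a$ depends only on $\eta$ and is
called its \emph{support}. Such an $\eta$ maps to zero in $\Lambda^n(V/Z)$
exactly when the subspace $Z$ has nonzero intersection with its support.

\section{Reciprocity laws and upper bounds}

In this section $F$ may be any field. For a closed point $x$ of $\PP^1_F$
we write $\partial_x$ for the residue map on Milnor $K$-groups, and also
for the second residue map on Witt groups with respect to a chosen
uniformizer.

\begin{theorem}[Bass--Tate, Scharlau]\label{reciprocity}
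(i) For every $\beta\in K_{n+1}(F(t))$ we have
$\sum_xN_{F(x)/F}(\partial_x\beta)=0$.

(ii) Let $F$ have characteristic not $2$. There are nonzero $F$-linear
forms $s_x:F(x)\to F$ such that $\sum_x(s_x)_*(\partial_x\varphi)=0$ for
every $\varphi\in W(F(t))$.
\end{theorem}

\begin{proof}
See \cite{BT} or \cite[Chapter 7]{GS} for (i), and \cite{Sch} or
\cite[\S21]{EKM} for (ii).
\end{proof}

For $n\geq 1$ the residue of a symbol in $K_{n+1}$ is a symbol. To see
this, run Euclid's algorithm on the valuations of the entries, using
anticommutativity and the relation $\{a,b\}=\{a,-ab\}$. This leaves at most
one entry which is not a unit. In the same way, the relation
$\pf{a,b}\simeq\pf{a,-ab}$ shows that the residue of an $(n+1)$-fold
Pfister form is zero or similar to an $n$-fold Pfister form.

The next argument is the one of Rosset and Tate, in a case where it ends
after a single step.

\begin{proposition}\label{upper}
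Let $L/F$ be a field extension of degree $d=2$ or $3$, let
$u_1,\dots,u_n\in L^\times$ and put $m=(n-1)(d-1)+1$.

(i) The class $N_{L/F}\{u_1,\dots,u_n\}$ is a sum of at most $m$ symbols.

(ii) In characteristic not $2$, there is a nonzero $F$-linear form
$s:L\to F$ such that $s_*\pf{u_1,\dots,u_n}$ lies in $I^n(F)$ and has
Pfister number at most $m$.
\end{proposition}

\begin{proof}
Write $L=F(\theta)$ and let $x$ be the corresponding closed point of
$\PP^1_F$. Each $u_a$ is the value at $\theta$ of a quotient
$g_a\in F(t)^\times$ of two polynomials of degree at most $1$. For $d=2$
we take the denominator to be $1$. For $d=3$ we use that the planes
$F+F\theta$ and $u_a(F+F\theta)$ have nonzero intersection in $L$. In both
cases the zeros and poles of $g_1,\dots,g_n$ lie in a set $S$ of rational
points with $2\leq|S|\leq m+1$.

Choose distinct points $y,y'\in S$. Let $h\in F(t)$ be the function with
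divisor $x-dy'$ such that $h(y)=1$, and put $\beta=\{h,g_1,\dots,g_n\}$.
Then $\partial_x\beta=\{u_1,\dots,u_n\}$. The residues of $\beta$ vanish
outside $S\cup\{x\}$, and $\partial_y\beta=0$ because $h(y)=1$. There remain
at most $m$ residues at rational points, each of them a symbol. Theorem
\ref{reciprocity} (i) gives (i).

For (ii), argue in the same way with $\varphi=\pf{h,g_1,\dots,g_n}$. We
have $\partial_x\varphi=\langle c\rangle\pf{u_1,\dots,u_n}$ for some
$c\in L^\times$, and we take $s(z)=s_x(cz)$.
\end{proof}

\section{Reduction to a problem on multivectors}

We return to the fields $k\subset F\subset L$ and the class $\alpha$ of the
Introduction. By a \emph{presentation of length $m$} we mean an identity
\begin{equation}\label{presentation}
\sum_{i\in\Z/d}\{x_{i1},\dots,x_{in}\}=\sum_{j=1}^m\{f_{j1},\dots,f_{jn}\}
\qquad\text{in }K_n(L)/p
\end{equation}
in which all the $f_{ja}$ belong to $F^\times$.

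\begin{lemma}\label{reduction}
A presentation of length $m$ exists in each of the following cases.

(i) We have $\len(\alpha)=m$.

(ii) We have $p=2$, the characteristic is not $2$, and
$q=s_*\pf{x_{11},\dots,x_{1n}}$ has Pfister number $m$ for some nonzero
$F$-linear form $s:L\to F$.
\end{lemma}

\begin{proof}
Case (i) follows from (\ref{split}). In case (ii), write
$s(z)=\Tr_{L/F}(cz)$ with $c\in L^\times$. As $L/F$ is Galois,
\begin{equation}\label{qL}
q_L\simeq\mathop{\perp}_{i\in\Z/d}\ \langle\sigma^{i-1}(c)\rangle
\pf{x_{i1},\dots,x_{in}}.
\end{equation}
By the Milnor conjecture on quadratic forms (\cite{OVV}, \cite{Mo}), there
is a homomorphism $I^n(L)\to K_n(L)/2$ taking
$\langle b\rangle\pf{a_1,\dots,a_n}$ to $\{a_1,\dots,a_n\}$. Apply it to
the two expressions for the Witt class of $q_L$.
\end{proof}

Let $V$ be a vector space over a field of characteristic $p$. We call a
homomorphism $\delta:L^\times\to V$ a \emph{Steinberg map} if
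$\delta(f)\wedge\delta(1-f)=0$ for all $f\neq0,1$. Such a map induces a
homomorphism $K_n(L)/p\to\Lambda^nV$. It turns (\ref{presentation}) into
a relation
\begin{equation}\label{relation}
\sum_{i\in\Z/d}\omega_i=\sum_{j=1}^m\eta_j ,
\end{equation}
where
\[
\omega_i=\delta(x_{i1})\wedge\dots\wedge\delta(x_{in}),\qquad
\eta_j=\delta(f_{j1})\wedge\dots\wedge\delta(f_{jn}).
\]

Our first Steinberg map is the differential symbol (cf. \cite{BK}) of a
residue field of characteristic $p$. Valuations of residue characteristic
$2$ on $\C(x_1,\dots,x_n)$ were used in a similar spirit by Chapman and
Tignol \cite{CT} to study linkage of Pfister forms.

\begin{lemma}\label{dlog}
Let $k$ have characteristic $0$ or $p$. There exist a vector space $V$ over
a field of characteristic $p$, a semilinear automorphism $\sigma$ of $V$
and a Steinberg map $\delta:L^\times\to V$ such that
$\delta\circ\sigma=\sigma\circ\delta$ and the $\delta(x_{ia})$ form a basis
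of $V$.
\end{lemma}

\begin{proof}
Choose a valuation $v$ of $k$ whose residue field $\kappa$ has
characteristic $p$. In characteristic $0$ we extend the $p$-adic valuation
of $\Q$, and in characteristic $p$ we take the trivial valuation. Extend
$v$ to $L$ by giving a polynomial the least value of its coefficients. This
extension is invariant under $\sigma$. Its value group is $v(k^\times)$ and
its residue field is $\overline L=\kappa(x_{ia})$.

Let $V=\Omega^1_{\overline L/\kappa}$, with the natural action of $\sigma$.
For $f\in L^\times$ choose $c\in k^\times$ with $v(c)=v(f)$, let $g$ be the
residue of $f/c$, and set $\delta(f)=dg/g$. Another choice of $c$
multiplies $g$ by an element of $\kappa^\times$. Hence $\delta$ is a well
defined homomorphism, and it commutes with $\sigma$. The elements
$\delta(x_{ia})=dx_{ia}/x_{ia}$ form a basis of $V$.

Let $f\neq0,1$. If $v(f)>0$ then $\delta(1-f)=0$, and if $v(1-f)>0$ then
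$\delta(f)=0$. If $v(f)<0$ then $\delta(1-f)=\delta(f)$. In the remaining
case $f$ and $1-f$ are units, and both $\delta(f)$ and $\delta(1-f)$ are
multiples of the differential of the residue of $f$. So $\delta$ is a
Steinberg map.
\end{proof}

The second construction works for any $k$. Let $M=\Z^{dn}$ be the lattice
of exponents of Laurent monomials, with basis $e_{ia}$ and with
$\sigma(e_{ia})=e_{i+1,a}$. Let $w:M\to\R$ be an injective homomorphism.
For a nonzero polynomial $g$, let $v_w(g)\in M$ be the exponent occurring in
$g$ at which $w$ is smallest. This defines a valuation
$v_w:L^\times\to M$, where $M$ is ordered by $w$. We have
\begin{equation}\label{equivariance}
v_{w\circ\sigma^{-1}}(\sigma f)=\sigma(v_w(f)).
\end{equation}
For $f\neq 0,1$, either one of $v_w(f)$, $v_w(1-f)$ is zero or the two are
equal. The reduction of $v_w$ modulo $p$ is therefore a Steinberg map with
values in $M/pM$.

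\section{Linear relations between decomposable multivectors}

We use Rado's theorem on independent transversals \cite{Ra} in the
following form.

\begin{theorem}[Rado]\label{rado}
Let $W_1,\dots,W_s$ be subspaces of a finite-dimensional vector space and
let $r_1,\dots,r_s$ be nonnegative integers. Assume that
$\dim\sum_{b\in T}W_b\geq\sum_{b\in T}r_b$ for every
$T\subset\{1,\dots,s\}$. Then there are subspaces $Z_b\subset W_b$ of
dimension $r_b$ whose sum is direct.
\end{theorem}

Let $V$ be a finite-dimensional vector space and $(\xi_e)_{e\in E}$ a
finite family of nonzero decomposable elements of $\Lambda^nV$. For a
nonempty subset $A\subset E$, let $W_A$ be the sum of the supports of the
$\xi_e$ with $e\in A$, and put
\[
r(A)=\dim W_A-n+1 .
\]
Thus $r(A)=1$ if $A$ has one element. If $A\cap B\neq\emptyset$, then
$W_{A\cap B}\subset W_A\cap W_B$, hence
\begin{equation}\label{submodular}
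r(A\cup B)\leq r(A)+r(B)-r(A\cap B).
\end{equation}
We say that a nonempty set $A$ is \emph{connected} if
$r(A)<r(A_1)+\dots+r(A_s)$ for every partition of $A$ into $s\geq2$
nonempty parts. The maximal connected subsets of $E$ are its
\emph{components}.

The following lemma is the usual decomposition attached to the Dilworth
truncation of a submodular function (cf. \cite{Lo}).

\begin{lemma}\label{components}
The components form a partition of $E$. If $A_1,\dots,A_s$ are distinct
components, then
\begin{equation}\label{superadditive}
r(A_1\cup\dots\cup A_s)\geq r(A_1)+\dots+r(A_s).
\end{equation}
\end{lemma}

\begin{proof}
Consider the partitions of $E$ for which the sum of the values of $r$ on the
parts is minimal, and choose one with the largest number of parts. Its parts
are connected, since otherwise we could refine it. They satisfy
(\ref{superadditive}), since otherwise we could merge some of them and
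decrease the sum.

It remains to see that a connected set $C$ lies in a single part. Let
$A_1,\dots,A_s$ be the parts which meet $C$, and suppose that $s\geq2$.
Adjoin them to $C$ one at a time and apply (\ref{submodular}) at each step.
This gives
\[
r(A_1\cup\dots\cup A_s)\leq r(C)+\sum_{b=1}^s\bigl(r(A_b)-r(A_b\cap C)\bigr)
<\sum_{b=1}^sr(A_b),
\]
contrary to (\ref{superadditive}).
\end{proof}

The next lemma is an analogue, for exterior powers, of the splitting
theorem of Lovitz and Petrov for product tensors \cite{LP}.

\begin{lemma}\label{splitting}
Assume that $\sum_{e\in E}\xi_e=0$. Then every component $A$ satisfies
\[
\sum_{e\in A}\xi_e=0\qquad\text{and}\qquad\dim W_A\leq|A|+n-2 .
\]
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_s$ be the other components. For $T\subset\{1,\dots,s\}$,
the image of $\sum_{b\in T}W_{B_b}$ in $V/W_A$ has dimension
\[
r\Bigl(A\cup\bigcup_{b\in T}B_b\Bigr)-r(A)\geq\sum_{b\in T}r(B_b)
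\]
by (\ref{superadditive}). Apply Theorem \ref{rado} in $V/W_A$ and lift to
$V$. We obtain subspaces $Z_b\subset W_{B_b}$ of dimension $r(B_b)$ whose
sum $Z$ satisfies $Z\cap W_A=0$.

The image of $W_{B_b}$ in $V/Z$ has dimension at most $n-1$. Hence $\xi_e$
maps to zero in $\Lambda^n(V/Z)$ for every $e\notin A$. Since
$\Lambda^nW_A$ injects into $\Lambda^n(V/Z)$, we get
$\sum_{e\in A}\xi_e=0$. In particular $|A|\geq2$. The definition of
connectedness, applied to the partition of $A$ into points, gives
$r(A)<|A|$. This is the stated bound.
\end{proof}

\begin{proposition}\label{rank}
Let $n\geq2$ and let $\sigma$ be a semilinear automorphism of $V$. Let
$\omega_1,\dots,\omega_d$ be nonzero decomposable elements of $\Lambda^nV$
whose supports are in direct sum. Assume that $\sigma$ permutes them, with
$t$ orbits. If
\[
\omega_1+\dots+\omega_d=\eta_1+\dots+\eta_m,
\]
where each $\eta_j$ is decomposable and fixed by $\sigma$, then
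$m\geq(n-1)(d-t)+t$.
\end{proposition}

\begin{proof}
We may assume that all the $\eta_j$ are nonzero. Let $E$ be the disjoint
union of the set of indices $i$ and the set of indices $j$, and consider the
family consisting of the $\omega_i$ and the $-\eta_j$. The automorphism
$\sigma$ induces a permutation of $E$ which fixes each index $j$. This
permutation preserves $r$, so it permutes the components.

Let $A$ be a component with $d_A\geq1$ indices $i$ and $m_A$ indices $j$.
The $\omega_i$ are linearly independent, so $m_A\geq1$ by Lemma
\ref{splitting}. Hence $A$ is stable under $\sigma$. The number $b$ of such
components is therefore at most $t$.

By the same lemma, $nd_A\leq\dim W_A\leq d_A+m_A+n-2$. In other words,
\[
m_A\geq(n-1)(d_A-1)+1.
\]
Summing over the $b$ components and using $n\geq2$, we find
\[
m\geq(n-1)(d-b)+b\geq(n-1)(d-t)+t.\qedhere
\]
\end{proof}

\begin{remark}
For $n=3$ and $t=1$ the bound is $2d-1$. It is the counterpart for
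alternating tensors of the classical bound on the number of multiplications
needed to compute the product in a field extension of degree $d$
\cite{FZ}.
\end{remark}

\medskip

We turn to the {\it proof of Theorem} \ref{main} (i). Consider a
presentation of length $m$ and apply the Steinberg map of Lemma
\ref{dlog}. In the relation (\ref{relation}), the $\omega_i$ are nonzero,
their supports are in direct sum, and $\sigma$ permutes them transitively.
Each $\eta_j$ is fixed by $\sigma$, because the $f_{ja}$ lie in $F$.
Proposition \ref{rank} gives
\begin{equation}\label{firstbound}
m\geq(n-1)(d-1)+1.
\end{equation}
By Lemma \ref{reduction} this is a lower bound for $\len(\alpha)$. For
$d\leq3$ it is also an upper bound, by Proposition \ref{upper} (i).

\begin{remark}\label{allm}
Let $k$ have characteristic $0$ or $p$. Adjoin to $F$ and $L$ new variables
$y_{ba}$ fixed by $\sigma$, where $1\leq b\leq s$ and $1\leq a\leq n$, and
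put $\alpha'=\alpha+\sum_b\{y_{b1},\dots,y_{bn}\}$. Lemma \ref{dlog}
extends to the larger set of variables with the same proof. Proposition
\ref{rank}, applied to $d+s$ multivectors forming $1+s$ orbits, gives
\[
\len(\alpha')\geq d+s+(n-2)(d-1).
\]
Over an extension of degree $d$ the class $\alpha'$ is a sum of $d+s$
symbols. Taking $d=3$ for $p=2$ and $d=2$ for $p$ odd, we get the range of
counterexamples announced in the Introduction.
\end{remark}

\section{Newton polytopes}

Here $k$ is an arbitrary field. We need the following form of the
Borsuk--Ulam theorem (\cite{Do}, see also \cite[\S6.2]{Ma}).

\begin{theorem}[Dold]\label{dold}
Let a nontrivial finite group act on finite simplicial complexes $X$ and
$Y$. Assume that $X$ is $(m-1)$-connected, that $\dim Y\leq m-1$, and that
the action on the space $Y$ is free. Then there is no equivariant
continuous map $X\to Y$.
\end{theorem}

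Set $V=M/pM$. Then $V=\bigoplus_{i\in\Z/d}U_i$, where $U_i$ is spanned by
$e_{i1},\dots,e_{in}$. Let $\pr_i:V\to U_i$ be the projection and let
$\omega_i=e_{i1}\wedge\dots\wedge e_{in}$.

\begin{lemma}\label{polytope}
Let $f_{ja}\in F^\times$ for $1\leq j\leq m$ and $1\leq a\leq n$. There
exist a convex polytope $P\subset M\otimes\R$ with $\sigma P=P$ and, for
each vertex $c$ of $P$, linear maps $A_1(c),\dots,A_m(c):\FF_p^n\to V$ with
the following properties.

(i) For each $c$ there is an injective homomorphism $w:M\to\R$ such that
$A_j(c)$ takes the $a$-th basis vector to the class of $v_w(f_{ja})$, for
all $j$ and $a$.

(ii) We have $A_j(\sigma c)=\sigma\circ A_j(c)$.

(iii) If $c$ and $c'$ are vertices of a face of dimension $t$, then
$A_j(c)-A_j(c')$ has rank at most $t$.
\end{lemma}

\begin{proof}
Choose a finite $\sigma$-stable set of nonzero polynomials $g$ which
contains a numerator and a denominator of each $f_{ja}$. Let $P$ be the
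Minkowski sum of their Newton polytopes $P_g$. Then $\sigma P=P$.

Let $\tau$ be the face of $P$ on which a given linear form is minimal. Then
$\tau$ is the sum of the faces $\tau_g$ of the $P_g$ on which this form is
minimal, and the $\tau_g$ depend only on $\tau$. In particular a vertex $c$
is a sum of vertices $c_g$. The linear forms whose minimum on $P$ is
attained only at $c$ make up a nonempty open cone. Choose $w$ in this cone
and injective on $M$. Then $v_w(g)=c_g$. So (i) defines maps $A_j(c)$ which
do not depend on $w$, and (ii) follows from (\ref{equivariance}).

If $c$ and $c'$ lie in $\tau$, then $c_g$ and $c'_g$ lie in $\tau_g$. Hence
$c_g-c'_g$ belongs to the sublattice of vectors of $M$ parallel to $\tau$.
This sublattice has rank $\dim\tau$, and its image in $V$ contains the
image of $A_j(c)-A_j(c')$. This proves (iii).
\end{proof}

\begin{lemma}\label{near}
Let $m<n$ and let $A_1,\dots,A_m:\FF_p^n\to V$ be linear maps. Let $\eta_j$
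be the exterior product of the images of the basis vectors under $A_j$, and
assume that $\sum_j\eta_j=\sum_i\omega_i$. Then for every $i$ there is a
$j$ such that
\begin{equation}\label{label}
\pr_i\circ A_j\ \text{ is bijective, and }\ \FF_p^n\xrightarrow{A_j}V\to V/U_i
\ \text{ has rank less than } m.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. Suppose that no $j$ satisfies
(\ref{label}). We construct a subspace $Z$ with $Z\cap U_1=0$ which has
nonzero intersection with $U_2,\dots,U_d$ and with the support of every
nonzero $\eta_j$. Then $\omega_1$ is the only term of the relation with
nonzero image in $\Lambda^n(V/Z)$, which is absurd.

First consider the $j$ such that $\eta_j\neq0$ and $\pr_1\circ A_j$ is not
bijective. For each of them pick a nonzero vector of the support of $\eta_j$
in the kernel of $\pr_1$. Let $Z$ be the span of these vectors.

Next take in turn the $j$ such that $\pr_1\circ A_j$ is bijective. The
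support of $\eta_j$ has image of dimension at least $m$ in $V/U_1$, while
the current $Z$ has dimension less than $m$. So we can adjoin to $Z$ a
vector of the support which is not in $U_1+Z$. This preserves the condition
$Z\cap U_1=0$. Call $Z'$ the space obtained at the end. We have
$\dim Z'\leq m<n$.

Finally take in turn $i=2,\dots,d$. The space $U_1+\dots+U_{i-1}+Z'$
contains $U_1+Z$, and its intersection with $U_i$ has dimension at most
$\dim Z'<n$. So we can adjoin to $Z$ a vector of $U_i$ which is not in
$U_1+Z$.
\end{proof}

\medskip

We come to the {\it proof of Theorem} \ref{main} (ii). Suppose that there is
a presentation of length $m\leq n/2$. Adding a trivial symbol if necessary,
we may assume that $m\geq1$. Apply Lemma \ref{polytope} to the entries
$f_{ja}$. By (\ref{relation}), the maps $A_j(c)$ satisfy the hypothesis of
Lemma \ref{near} at every vertex $c$. Call a pair $(i,j)$ a \emph{label} of
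$c$ if (\ref{label}) holds for $A_j(c)$. Every vertex has a label. If
$(i,j)$ is a label of $c$, then $(i+1,j)$ is a label of $\sigma c$.

Let $(i,j)$ be a label of $c$ and $(i',j)$ a label of $c'$, with $i\neq i'$.
Then $\pr_{i'}\circ A_j(c)$ has rank less than $m$, and
$\pr_{i'}\circ A_j(c')$ has rank $n$. Thus $A_j(c)-A_j(c')$ has rank at
least $n-m+1>m$. By Lemma \ref{polytope} (iii), no face of dimension at most
$m$ contains both $c$ and $c'$.

Let $Y$ be the join of $m$ copies of the discrete set $\Z/d$. Its simplices
are the nonempty sets of pairs $(i,j)$ in which each $j$ occurs at most
once. It has dimension $m-1$, and $\Z/d$ acts on it freely by translating
$i$. Let $X$ be the barycentric subdivision of the $m$-skeleton of $P$.
Since $P$ is contractible, $X$ is $(m-1)$-connected.

To a face of $P$ of dimension at most $m$, assign the set of all labels of
its vertices. We have just seen that this set is a simplex of $Y$. The
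assignment is equivariant and preserves inclusions. So it defines an
equivariant simplicial map from $X$ to the barycentric subdivision of $Y$,
which contradicts Theorem \ref{dold}. Hence every presentation has length
\begin{equation}\label{secondbound}
m>n/2,
\end{equation}
and we conclude by Lemma \ref{reduction}.

\medskip

For the {\it proof of Theorem} \ref{pfister}, take
$q=s_*\pf{x_{11},\dots,x_{1n}}$ with $s$ as in Proposition \ref{upper}
(ii). Then $q\in I^n(F)$ has dimension $3\cdot 2^n$ and
$\Pf_n(q)\leq2n-1$. By (\ref{qL}) we have $\Pf_n(q_L)\leq3$. The lower
bounds for $\Pf_n(q)$ follow from Lemma \ref{reduction} (ii), together with
(\ref{secondbound}) in general and with (\ref{firstbound}) in
characteristic $0$.

\medskip

The edges of the polytope are enough to treat $2$-fold Pfister forms.

\begin{proposition}\label{twofold}
Let $k$ have characteristic not $2$ and let $L/F$ be the extension attached
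to $n=d=3$. The $12$-dimensional form
\[
q=(\Tr_{L/F})_*\bigl(\langle x_{13}\rangle\pf{x_{11},x_{12}}\bigr)\in I^2(F)
\]
satisfies $\Pf_2(q_L)\leq3$ and $\Pf_2(q)\geq4$.
\end{proposition}

\begin{proof}
The form $q_L$ is the orthogonal sum of the three forms
$\langle x_{i3}\rangle\pf{x_{i1},x_{i2}}$. Since $[L:F]$ is odd, $q$ has
trivial discriminant and lies in $I^2(F)$. Suppose that
$q=\sum_{j=1}^3\langle f_{j3}\rangle\pf{f_{j1},f_{j2}}$ in $W(F)$, and
apply Lemma \ref{polytope} with $p=2$.

Fix a vertex $c$ and a corresponding $w$. Sending $\langle f\rangle$ to the
basis element indexed by the class of $v_w(f)$ defines a homomorphism from
$W(L)$ to the group algebra $\FF_2[V]$. Indeed, the only defining relation
of $W(L)$ which needs checking is
$\langle a,b\rangle=\langle a+b,ab(a+b)\rangle$. If $v_w(a)=v_w(b)$, both
sides map to zero. Otherwise $v_w(a+b)$ is one of $v_w(a)$ and $v_w(b)$, and
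the two sides again have the same image.

The image of $q_L$ is the sum of the twelve points of the affine planes
$S_i=e_{i3}+\FF_2e_{i1}+\FF_2e_{i2}\subset U_i$. The image of
$\langle f_{j3}\rangle\pf{f_{j1},f_{j2}}$ is zero or the sum of the four
points of an affine plane. Counting points, we see that each $j$ gives an
affine plane contained in $\bigcup_iS_i$.

The four points of an affine plane add up to zero in $V$, whereas no
nonempty proper subset of $S_i$ does. As the $U_i$ are in direct sum, each of
our planes is one of the $S_i$. Hence the image of $A_1(c)$ is $U_{i(c)}$
for some $i(c)\in\Z/3$. By Lemma \ref{polytope} (iii), the value $i(c)$ is
the same at the two ends of an edge of $P$. So it does not depend on $c$.
But $i(\sigma c)=i(c)+1$ by Lemma \ref{polytope} (ii), a contradiction.
\end{proof}

\end{document}
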